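\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\numberwithin{equation}{section}

\newcommand{\End}{\mathrm{End}}
\newcommand{\s}{\Sigma}
\renewcommand{\phi}{\varphi}

\begin{document}

\begin{center}
{\Large A short proof of the Gow--Kleshchev conjecture\\[4pt] for symmetric groups of even degree in characteristic 2}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give an elementary proof of the classification of irreducible tensor products of representations of $\s_n$ in characteristic 2 for even $n$. A quadratic identity for Jucys--Murphy elements yields both Morotti's non-existence results and the irreducible products of Graham and James.
\end{abstract}

\section{Introduction}

An irreducible tensor product of two representations of the symmetric group $\s_n$ is called \emph{non-trivial} if both factors have dimension at least 2. There are none in characteristic 0, by Zisser \cite{z}. Gow and Kleshchev \cite{gk} conjectured a complete list in positive characteristic. Graham and James \cite{gj} showed that the products on this list are irreducible, and Bessenrodt and Kleshchev \cite{bk} excluded odd characteristic and odd $n$. Morotti \cite{m1} settled the remaining case by proving the two theorems below, of which we give a new proof.

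\begin{theor}\label{todd}
In characteristic 2, let $n=2m$ with $m$ odd. Up to the order of the factors, the non-trivial irreducible tensor products for $\s_n$ are exactly
\[D^{(m+1,m-1)}\otimes D^{(2m-2j-1,2j+1)}\cong D^{(m-j,m-j-1,j+1,j)},\qquad 0\leq j<(m-1)/2.\]
\end{theor}

\begin{theor}\label{teven}
In characteristic 2, let $n=2m$ with $m$ even. Then $\s_n$ has no non-trivial irreducible tensor product.
\end{theor}

The proof in \cite{m1} uses the modular branching rules and the submodule structure of several permutation modules to study $\End_F(D^\lambda)$, with cases according to the normal nodes of $\lambda$. It also relies on \cite{bk,gj,gk} and on Benson's criterion for splitting over $A_n$. None of this is needed here. Apart from general theory, we quote only the construction of the modules $D^\lambda$, the triangularity of the composition factors of $M^\lambda$, and the Brauer character of the basic spin module $B=D^{(m+1,m-1)}$.

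The main point is the following identity. Put $L_a=\sum_{l\neq a}(a,l)$. For $0\leq k\leq m-2$ and $a\neq b$,
\[(L_a^2+mL_a)+(L_b^2+mL_b)\quad\mbox{acts on }B\otimes D^{(n-k,k)}\mbox{ as}\quad mk\,(a,b)\otimes 1.\]
If $mk$ is odd, this makes $B\otimes D^{(n-k,k)}$ irreducible. If $mk$ is even, it prevents any composition factor of $B\otimes D^{(n-k,k)}$ from being a non-trivial tensor product. To our knowledge the identity and this use of it are new.

Two other steps have precedents. That one factor must be $B$ (Lemma \ref{lred}) also follows by combining a result of Kleshchev, Morotti and Tiep \cite[Corollary 6.4]{kmt} with \cite[Lemma 5.3]{m2}; see also \cite{m3}. Our proof is a direct version of their method, which evaluates a homomorphism $M^{(n-2,2)}\to\End_F(D^\lambda)$ on a polytabloid. The reduction of Brauer characters modulo 2 in Lemma \ref{lpar} is adapted from the proof of \cite[Theorem 1.2]{m1}; compare \cite[Theorem 3.1(b)]{gk}.

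Section \ref{snot} fixes notation and Section \ref{sred} reduces the problem to products with $B$. The identity is proved in Section \ref{sid}. Section \ref{scf} contains two lemmas on composition factors, and the theorems are deduced in Section \ref{sproof}.

\section{Notations and basic results}\label{snot}

Let $F$ be an algebraically closed field of characteristic 2, and write $[x,y]=xy+yx$. The theorems are vacuous for $n=2$, so we assume that $n=2m\geq 4$.

We follow \cite{j} for the permutation modules $M^\lambda$ and the Specht modules $S^\lambda\subseteq M^\lambda$. The module $S^\lambda$ is generated by any one polytabloid. The irreducible modules are $D^\lambda=S^\lambda/(S^\lambda\cap (S^\lambda)^\perp)$, where $\lambda$ is 2-regular, that is, has distinct parts. We put
\[D_k=D^{(n-k,k)}\quad(0\leq k<m),\qquad B=D_{m-1}.\]
For $r\geq 1$ let $\beta_r=(\lceil (r+1)/2\rceil,\lfloor (r-1)/2\rfloor)$, and let $\beta_0$ be the empty partition. Thus $B=D^{\beta_n}$.

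An irreducible $F\s_n$-module on which a 3-cycle acts trivially is a module for the 2-group $\s_n/A_n$, and so is trivial. In particular every non-trivial irreducible module has dimension at least 2. Annihilators are two-sided ideals, so a relation in $F\s_n$ which holds on a module still holds after the letters are permuted.

We write $\phi_V$ for the Brauer character of $V$. Brauer characters of $\s_n$ take integer values, and the irreducible ones are linearly independent modulo 2. The next two lemmas are the results which we quote.

\begin{lemma}[{\cite[Theorem 12.1]{j}}]\label{ldom}
Every composition factor $D^\mu$ of $M^\lambda$ satisfies $\mu\unrhd\lambda$ in the dominance order. If $\lambda$ is 2-regular, then $D^\lambda$ is a composition factor of $M^\lambda$.
\end{lemma}

\begin{lemma}[{\cite[Theorem 5.1]{b}, \cite[Theorem VII]{s}}]\label{lchar}
If $g\in\s_n$ has odd order and $h$ cycles, counting fixed points, then $\phi_B(g)=\pm 2^{(h-2)/2}$.
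\end{lemma}

Note that $h$ is even here, because $n$ is even. We now record some relations, all well known in substance. Let
\[\theta=(1,2)+(1,3)+(2,3).\]

\begin{lemma}\label{ltheta}
We have $\theta B=0$. Conversely, if $\lambda$ is a 2-regular partition of $r\geq 3$ and $\theta D^\lambda=0$, then $\lambda=\beta_r$.
\end{lemma}

\begin{proof}
Let $c=(1,2,3)$. By Lemma \ref{lchar} the fixed space of $c$ on $B$ has dimension $(2^{m-1}\pm 2^{m-1})/3$. This is an integer, so it is 0. Hence $1+c+c^2$ annihilates $B$, and so does $\theta=(1,2)(1+c+c^2)$.

If $\lambda\neq\beta_r$, then $\lambda$ has at least three rows or $\lambda_1-\lambda_2\geq 3$. Choose a $\lambda$-tableau with $1,2,3$ in the first column, or in three columns of length one. Its polytabloid is fixed by $\s_3$, hence by $\theta$, and has non-zero image in $D^\lambda$.
\end{proof}

From now on $(a,a)$ denotes the identity of $\s_n$. Recall that $L_a=\sum_{l\neq a}(a,l)$.

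\begin{lemma}\label{ltwo}
Let $0\leq k<m$. For all $a,i,l\in\{1,\ldots,n\}$ the relations
\[[(a,i),(a,l)]=1+(a,i)+(a,l)+(i,l)\qquad\mbox{and}\qquad L_a=k+1\]
hold on $D_k$.
\end{lemma}

\begin{proof}
Identify $M^{(n-k,k)}$ with the span of the $k$-subsets of $\{1,\ldots,n\}$. The first relation is clear if two of $a,i,l$ coincide. Otherwise it says that the sum of the six permutations of $\{a,i,l\}$ acts as 0. This holds on $M^{(n-k,k)}$, since every subset is fixed by a transposition of $\{a,i,l\}$.

For the second relation we work in the span of all subsets, with the subsets as an orthonormal basis. Let $u_a$ add $a$ to a subset and let $d_a$ remove it, the result being 0 when this is impossible. Then $u=\sum_a u_a$ and $d=\sum_a d_a$ are adjoint. For a $k$-subset $I$, as $n$ is even,
\[(L_a+k+1)I=\begin{cases}
\sum_{l\notin I}(a,l)I,&a\in I,\\
\sum_{l\in I}(a,l)I,&a\notin I.
\end{cases}\]
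In both cases this equals $(ud_a+u_ad)I$.

A polytabloid is the sum of the sets which contain one element from each of $k$ given disjoint pairs and nothing else. So $d$ annihilates $S^{(n-k,k)}$. Hence for $v\in S^{(n-k,k)}$ we have $(L_a+k+1)v=ud_av$, and this is orthogonal to $S^{(n-k,k)}$ by adjointness. Its image in $D_k$ is therefore 0.
\end{proof}

\section{Reduction to the basic spin module}\label{sred}

\begin{lemma}\label{lred}
If $V\otimes W$ is a non-trivial irreducible tensor product, then $V\cong B$ or $W\cong B$.
\end{lemma}

\begin{proof}
The sum of all transpositions $t$ is central in $F\s_n$, so $\sum_t t\otimes t$ is a scalar on $V\otimes W$. Let $H=\langle(1,4),(2,3)\rangle$. Conjugating this scalar by $h\otimes 1$ and summing over the four elements $h\in H$ gives
\[\sum_t\Big(\sum_{h\in H}hth^{-1}\Big)\otimes t=0.\]
If $t$ commutes with $(1,4)$ or with $(2,3)$, the inner sum vanishes. The remaining four transpositions form a regular $H$-orbit, with sum
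\[x=(1,2)+(1,3)+(2,4)+(3,4).\]
So $x\otimes x=0$ on $V\otimes W$, and we may assume that $xV=0$.

For a 3-subset $I$ let $\theta_I$ be the sum of the three transpositions of $I$. Since $x=\theta_{\{1,2,3\}}+\theta_{\{2,3,4\}}$, the action of $\theta_I$ on $V$ is unchanged when one element of $I$ is replaced. So all $\theta_I$ act as the same operator. It commutes with $\s_n$ and is therefore a scalar. If this scalar were non-zero, then $(1,2,3)\theta=\theta$ would force $V$ to be trivial. Hence $\theta V=0$, and $V\cong B$ by Lemma \ref{ltheta}.
\end{proof}

\section{A quadratic identity}\label{sid}

Let $W$ be an irreducible $F\s_n$-module. Define operators on $B\otimes W$ by
\[\gamma_{ij}=(i,j)\otimes 1\ \ (i\neq j),\qquad \gamma_{ii}=0,\qquad t_{ij}=1\otimes(i,j),\]
so that $t_{ii}=1$. Every $\gamma_{ij}$ commutes with every $t_{al}$. Sums over $l$ will run over all of $\{1,\ldots,n\}$. The elements $L_a$ and $L_a^2+mL_a$ act on $B\otimes W$ as
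\[X_a=\sum_l\gamma_{al}t_{al}\qquad\mbox{and}\qquad Y_a=X_a^2+mX_a.\]

For all indices we have the Clifford algebra relations
\begin{equation}\label{ecl}
\gamma_{al}+\gamma_{bl}=\gamma_{ab},\qquad
\sum_l\gamma_{al}=m,\qquad
[\gamma_{ij},\gamma_{al}]=\delta_{ia}+\delta_{ja}+\delta_{il}+\delta_{jl}.
\end{equation}
The first follows from $\theta B=0$, and the second is Lemma \ref{ltwo} for $k=m-1$. If $\{i,j\}$ and $\{a,l\}$ are 2-sets with exactly one common element, the commutator is 1 by Lemma \ref{ltwo} and $\theta B=0$. In all other cases both sides of the third relation vanish.

The third relation and the Leibniz rule give
\begin{align}
[\gamma_{ij},X_a]&=t_{ai}+t_{aj}+(\delta_{ia}+\delta_{ja})\sum_l t_{al},\label{eX}\\
[\gamma_{ij},Y_a]&=[[\gamma_{ij},X_a],X_a]+m[\gamma_{ij},X_a].\label{eY}
\end{align}

\begin{lemma}\label{lscal}
If $Y_4$ is a scalar, then $W$ is trivial.
\end{lemma}

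\begin{proof}
By \eqref{eX} and \eqref{eY},
\[0=[\gamma_{13},[\gamma_{12},Y_4]]=[t_{14}+t_{24},[\gamma_{13},X_4]]=[t_{14}+t_{24},\,t_{14}+t_{34}].\]
With $z_{ijl}=(i,j,l)+(i,l,j)$, this says that
\[z_{124}+z_{134}+z_{234}=0\quad\mbox{on }W.\]
Adding the conjugate of this relation by $(3,4)$ gives $z_{123}=z_{124}$ on $W$. So all $z_{ijl}$ act in the same way, and the relation becomes $z_{123}=0$. Thus $(1,2,3)$ acts as its own inverse, hence as the identity.
\end{proof}

\begin{lemma}\label{lid}
Let $W=D_k$ with $0\leq k\leq m-2$. Then $Y_a+Y_b=mk\,\gamma_{ab}$ for all $a,b$.
\end{lemma}

\begin{proof}
Put $q_{ab}=Y_a+Y_b+mk\,\gamma_{ab}$. We first show that $q_{ab}$ commutes with every $\gamma_{ij}$. By Lemma \ref{ltwo} we have $\sum_l t_{al}=k$ for every $a$. So \eqref{eX} becomes
\[[\gamma_{ij},X_a]=t_{ai}+t_{aj}+k(\delta_{ia}+\delta_{ja}).\]
Using the first relation of Lemma \ref{ltwo} and then \eqref{ecl},
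\begin{align*}
[[\gamma_{ij},X_a],X_a]&=\sum_l\gamma_{al}[t_{ai}+t_{aj},t_{al}]\\
&=\sum_l\gamma_{al}(t_{ai}+t_{aj}+t_{il}+t_{jl})\\
&=m(t_{ai}+t_{aj})+\sum_l\gamma_{al}(t_{il}+t_{jl}).
\end{align*}
Hence, by \eqref{eY},
\[[\gamma_{ij},Y_a]=mk(\delta_{ia}+\delta_{ja})+\sum_l\gamma_{al}(t_{il}+t_{jl}).\]
Adding the same equation for $b$ and using \eqref{ecl}, we obtain
\[[\gamma_{ij},Y_a+Y_b]=mk[\gamma_{ij},\gamma_{ab}]+\gamma_{ab}\sum_l(t_{il}+t_{jl}).\]
The last sum is $k+k=0$, so $[\gamma_{ij},q_{ab}]=0$. As $B$ is irreducible, it follows that $q_{ab}\in 1\otimes\End_F(W)$.

It remains to show that $q_{ab}=0$. By definition $q_{ab}=q_{ba}$ and $q_{al}+q_{bl}=q_{ab}$. Conjugation by $g\otimes g$ sends $q_{ab}$ to $q_{g(a)g(b)}$, and therefore so does conjugation by $1\otimes g$. Consequently
\[[q_{23},t_{1l}]=t_{1l}(t_{1l}q_{23}t_{1l}+q_{23})=\begin{cases}t_{1l}q_{1l},&l\in\{2,3\},\\ 0,&\mbox{otherwise.}\end{cases}\]
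Since $\sum_l t_{1l}$ is a scalar, summing over $l$ gives $t_{12}q_{12}=t_{13}q_{13}$. By conjugation, $t_{ab}q_{ab}$ is the same for all pairs $a\neq b$. This common value lies in $1\otimes\End_{\s_n}(W)$, so it is a scalar $\alpha$. Then $q_{ab}=\alpha t_{ab}$ for $a\neq b$, and
\[0=q_{12}+q_{13}+q_{23}=\alpha(1\otimes\theta).\]
As $k\neq m-1$, Lemma \ref{ltheta} gives $\theta W\neq 0$. Hence $\alpha=0$.
\end{proof}

\begin{lemma}\label{lirr}
If $m$ and $k$ are odd and $k\leq m-2$, then $B\otimes D_k$ is irreducible.
\end{lemma}

\begin{proof}
Let $a\neq b$. By Lemma \ref{lid} the image of $F\s_n$ in $\End_F(B\otimes D_k)$ contains $\gamma_{ab}$. It also contains $(a,b)\otimes(a,b)=\gamma_{ab}t_{ab}$, and hence $t_{ab}$. Since $B$ and $D_k$ are irreducible, the $\gamma_{ab}$ and $t_{ab}$ generate $\End_F(B)\otimes\End_F(D_k)$.
\end{proof}

\section{Composition factors}\label{scf}

The first lemma of this section allows us to apply Lemma \ref{lid} to an arbitrary irreducible product with $B$.

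\begin{lemma}\label{lpar}
If $B\otimes W$ is irreducible, then it is a composition factor of $B\otimes D_k$ for some $0\leq k\leq m-2$.
\end{lemma}

\begin{proof}
For odd $s\leq m$ let $g_s$ have cycle type $(n-s,s)$. By Lemma \ref{lchar}, $\phi_B$ is even outside the classes of the $g_s$. For odd $r\leq m-2$ the Brauer character $\xi_r$ of $M^{(n-r,r)}$ counts invariant $r$-subsets, so $\xi_r(g_s)=\delta_{rs}$. Exactly one of the values of $s$ exceeds $m-2$. Hence some integer combination $\psi$ of the $\xi_r$ and the trivial character agrees with $\phi_W$ on every $g_s$. By Lemma \ref{ldom}, $\psi$ is an integer combination of the $\phi_{D_k}$ with $0\leq k\leq m-2$.

All values of $\phi_B\phi_W-\phi_B\psi$ are even. By linear independence modulo 2, the irreducible Brauer character $\phi_B\phi_W$ has odd coefficient in $\phi_B\psi$. So it occurs in one of these $\phi_B\phi_{D_k}$.
\end{proof}

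The second lemma is needed only to label the products in Theorem \ref{todd}.

\begin{lemma}\label{llab}
Let $k=2j+1\leq m-2$ and $\nu=(m-j,m-j-1,j+1,j)$. Then $D^\nu$ is a composition factor of $B\otimes D_k$.
\end{lemma}

\begin{proof}
For 2-regular partitions $\sigma\vdash n-l$ and $\tau\vdash l$, let $\sigma\cup\tau$ be the partition formed by all their parts, and put
\[I(\sigma,\tau)=(D^\sigma\boxtimes D^\tau)\uparrow_{\s_{n-l}\times\s_l}^{\s_n}.\]
This is a subquotient of $M^{\sigma\cup\tau}$. So by Lemma \ref{ldom} its composition factors $D^\mu$ satisfy $\mu\unrhd\sigma\cup\tau$.

By Lemma \ref{ltheta}, every composition factor of $B\downarrow_{\s_{n-l}\times\s_l}$ is isomorphic to $D^{\beta_{n-l}}\boxtimes D^{\beta_l}$. (For $r\leq 2$ the only 2-regular partition of $r$ is $\beta_r$.) Hence
\[B\otimes M^{(n-l,l)}\cong B\downarrow_{\s_{n-l}\times\s_l}\uparrow^{\s_n}\]
is filtered by copies of $I(\beta_{n-l},\beta_l)$.

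If $l<k$, the two largest parts of $\beta_{n-l}\cup\beta_l$ have sum at least $n-l$, whereas $\nu_1+\nu_2=n-k$. So $D^\nu$ does not occur in $B\otimes M^{(n-l,l)}$, and therefore not in $B\otimes D_l$. The composition factors of $M^{(n-k,k)}$ are among the $D_l$ with $l\leq k$. It is thus enough to show that $D^\nu$ occurs in $I(\beta_{n-k},\beta_k)$.

The partition $\nu=\beta_{n-k}\cup\beta_k$ is 2-regular, so $D^\nu$ occurs in the module $M^\nu\cong(M^{\beta_{n-k}}\boxtimes M^{\beta_k})\uparrow^{\s_n}$. By Lemma \ref{ldom} it occurs in some $I(\sigma,\tau)$ with $\sigma\unrhd\beta_{n-k}$ and $\tau\unrhd\beta_k$. Then $\beta_{n-k}\cup\beta_k\unrhd\sigma\cup\tau$. The sum of the squares of the parts is strictly increasing in the dominance order and additive with respect to $\cup$. This forces $\sigma=\beta_{n-k}$ and $\tau=\beta_k$.
\end{proof}

\section{Proof of Theorems \ref{todd} and \ref{teven}}\label{sproof}

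\begin{proof}[Proof of Theorems \ref{todd} and \ref{teven}]
Let $U=V\otimes W$ be a non-trivial irreducible tensor product. By Lemma \ref{lred} we may assume that $V=B$. By Lemma \ref{lpar}, $U$ is a composition factor of $B\otimes D_k$ for some $0\leq k\leq m-2$.

Suppose that $mk$ is even. By Lemma \ref{lid} the elements $L_a^2+mL_a$ all act in the same way on $B\otimes D_k$, and hence on $U$. They are permuted under conjugation by $\s_n$, so they act on $U=B\otimes W$ as a scalar. By Lemma \ref{lscal} the module $W$ is trivial, a contradiction. So $m$ and $k$ are both odd. This proves Theorem \ref{teven}.

Now $B\otimes D_k$ is irreducible by Lemma \ref{lirr}, so $B\otimes W\cong B\otimes D_k$. By Lemma \ref{lchar} the Brauer character $\phi_B$ has no zeros. Hence $\phi_W=\phi_{D_k}$ and $W\cong D_k$.

Finally, for odd $m$, the odd integers $k\leq m-2$ are the numbers $2j+1$ with $0\leq j<(m-1)/2$. For each of them $B$ and $D_k$ are non-trivial, and Lemmas \ref{lirr} and \ref{llab} give
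\[B\otimes D_{2j+1}\cong D^{(m-j,m-j-1,j+1,j)}.\]
This proves Theorem \ref{todd}.
\end{proof}

\end{document}
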